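# A direct proof of the invariant expansion of the Bergman kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirachi proved that the whole singularity of the Bergman kernel of a strictly pseudoconvex domain, including the logarithmic term, can be expanded in Weyl invariants of the ambient metric. We give a short proof that uses no invariant theory, no Chern–Moser normal form and no asymptotic solutions of the Monge–Ampère equation. The coefficients come from an explicit recursion, and the theorem extends from Hirachi's special defining functions to all Fefferman defining functions.

## 1. Introduction

### Notation

Let $\Omega\subset\mathbb C^n$, $n\ge2$, be a bounded strictly pseudoconvex domain with smooth boundary. Let $r$ be a smooth defining function, positive in $\Omega$. By Fefferman [F1], the Bergman kernel satisfies
$$K(z,z)=\varphi\,r^{-n-1}+\psi\log r,\qquad \varphi,\psi\in C^\infty(\overline\Omega).$$
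This determines $\varphi$ modulo $O(r^{n+1})$ and $\psi$ to infinite order at $\partial\Omega$. Here $O(r^k)$ denotes a smooth multiple of $r^k$. We write $f\sim\sum f_kr^k$ if $f=\sum_{k<m}f_kr^k+O(r^m)$ for every $m$.

Put $r_\#=|z^0|^2r(z)$ for $z^0\in\mathbb C^*$. The *ambient metric* is $g_{i\bar j}=\partial_i\partial_{\bar j}r_\#$, $0\le i,j\le n$. It satisfies
$$\det g=(-1)^n|z^0|^{2n}J(r),\qquad J(r)=(-1)^n\det\begin{pmatrix}r&r_{\bar j}\\ r_i&r_{i\bar j}\end{pmatrix},\tag{1}$$
and $J(r)>0$ near $\partial\Omega$. We call $r$ a *Fefferman defining function* if $J(r)=1+O(r^{n+1})$. Such functions exist [F2].

For a Kähler metric of any signature with potential $\rho$, set
$$R_{i\bar jk\bar l}=-\rho_{ik\bar j\bar l}+g^{a\bar b}\rho_{ik\bar b}\,\rho_{a\bar j\bar l},\qquad R^{(p,q)}=\overline\nabla{}^{\,q-2}\nabla^{p-2}R,\qquad \Delta=g^{i\bar j}\partial_i\partial_{\bar j}.$$
The scalar curvature is $S=-\Delta\log|\det g|$. A *Weyl polynomial of weight $k$* is a linear combination of complete contractions
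$$\operatorname{contr}\big(R^{(p_1,q_1)}\otimes\dots\otimes R^{(p_d,q_d)}\big),\qquad \sum(p_i-1)=\sum(q_i-1)=k .$$
It is multiplied by $c^{-k}$ when $g$ is multiplied by a real constant $c\ne0$. The associated *Weyl functional* $W[r]$ is the value of the Weyl polynomial $W$ for the ambient metric, restricted to $z^0=1$.

### Previous results

Fefferman [F3] expanded $\varphi$ modulo $O(r^{n-19})$ in Weyl functionals. Bailey, Eastwood and Graham [BEG] completed the expansion of $\varphi$. For $n=2$, the first terms of $\psi$ were found by Graham [G] and by Hirachi, Komatsu and Nakazawa [HKN].

Hirachi [H, Theorem 1] obtained the full expansion. He proved the expansions of Theorem B below for $r$ in a subclass $\mathcal F_{\partial\Omega}$ of the Fefferman defining functions. I know of no other proof of this result. His proof has four stages:

1. Construct $\mathcal F_{\partial\Omega}$ from logarithmic asymptotic solutions of a lifted Monge–Ampère equation.
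2. Use Moser's normal form to view the coefficients as invariants of a parabolic group.
3. Embed the space of normal forms and defining functions in a space of curvature tensors.
4. Classify all invariants of that space, using and extending [BEG].

### What is new

In §3 we define Weyl polynomials $a_j$ of weight $j$, independent of the dimension, by a one-line recursion. The first two are $a_0=1$ and $a_1=-S/2$.

**Theorem A.** *For every $\Omega$ and every smooth defining function $r$,*
$$\varphi=\frac{J(r)}{\pi^n}\sum_{j=0}^n(-1)^j(n-j)!\,a_j[r]\,r^j+O(r^{n+1}),\qquad 
\psi\sim\frac{(-1)^nJ(r)}{\pi^n}\sum_{k\ge0}\frac{a_{n+1+k}[r]}{k!}\,r^k .$$

**Theorem B.** *There are Weyl polynomials $W_k$ of weight $k$, depending only on $n$ and given by* (13), *such that for every $\Omega$ and every Fefferman defining function $r$,*
$$\varphi=\sum_{k=0}^nW_k[r]\,r^k+O(r^{n+1}),\qquad \psi\sim\sum_{k\ge0}W_{n+1+k}[r]\,r^k .$$

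Theorem B contains Hirachi's Theorem 1. The new points are the proof, which needs none of the four stages above, the explicit coefficients, and the larger class of defining functions. The classification of CR invariants in [H, Theorems 2–5] is a separate statement, which we neither use nor reprove.

The idea is as follows. The reproducing property of $K$ gives a stationary phase integral whose phase is, up to a nonvanishing factor, Calabi's diastasis of the ambient metric. The coefficients of $K$ therefore obey the same recursion as those of the formal Bergman kernel of that metric, and the latter are complete contractions by construction.

The viewpoint that $K$ inverts the characteristic function of $\Omega$ is Kashiwara's [Ka]. Sections 2 and 3 adapt ideas from Kähler quantization [E1, KS, Ch, BBS], and we prove what we need. For disc bundles and Hartogs domains, Fourier series in the circle action relate the boundary singularity to the Kähler geometry of the base; see [Ca, Z, E1, X, EXX]. Here no symmetry is assumed.

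### Results we quote

A smooth function $f(z,w)$ is *almost sesquianalytic* if $\bar\partial_zf$ and $\partial_wf$ vanish to infinite order on $z=w$. Every smooth $f(z)$ has such an extension with $f(z,z)=f(z)$, and its Taylor series on the diagonal is determined by $f$. We choose $r(z,w)=\overline{r(w,z)}$. If $-r$ is strictly plurisubharmonic at a boundary point, Taylor's formula gives, on a small ball $U$ about that point,
$$2\operatorname{Re}r(z,w)\ge r(z)+r(w)+c|z-w|^2,\qquad z,w\in U,\quad c>0.\tag{2}$$
We use three classical facts.

**(I) The form of the singularity** ([F1, BS]; see [E2, (2), (6)] for this formulation). For $z,w\in U\cap\Omega$,
$$K(z,w)=\varphi(z,w)\,r(z,w)^{-n-1}+\psi(z,w)\log r(z,w),$$
where $\varphi,\psi$ are smooth up to the boundary and almost sesquianalytic. At boundary points, $\varphi(z,z)=n!\,\pi^{-n}J(r)$.

**(II) Kohn's estimate** [FK]. The Bergman projection $P$ satisfies $\|f-Pf\|_k\le C_k\|\bar\partial f\|_k$ for $f\in C^\infty(\overline\Omega)$, in the Sobolev norm of each order $k\ge0$.

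**(III) Stationary phase** [Hö, Theorem 7.7.5], stated as (4) below.

## 2. Formal Gaussian integrals

Let $\Psi=\Psi_2+O(|y|^3)$ be a complex formal power series in $2N$ variables, where $\Psi_2=\frac12Hy\cdot y$ and $H$ is symmetric and invertible. For a formal series $f$, define
$$\langle f\rangle_\Psi=\exp\Big(\frac1{2\lambda}H^{-1}\partial_y\cdot\partial_y\Big)\big(e^{-\lambda(\Psi-\Psi_2)}f\big)\Big|_{y=0}.\tag{3}$$
The $k$-th power of $\lambda(\Psi-\Psi_2)$ contributes $O(\lambda^{-k/2})$. So $\langle f\rangle_\Psi$ is a formal power series in $\lambda^{-1}$ with constant term $f(0)$. We write $[\lambda^{-k}]$ for the coefficient of $\lambda^{-k}$. Smooth functions inside a bracket stand for their Taylor series.

Fact (III) is the following. Let $f\in C_c^\infty(\mathbb R^{2N})$. Let $\Psi$ be smooth with Taylor series as above, with $\operatorname{Re}\Psi\ge0$, and with no other critical point on $\operatorname{supp}f$. Then, as $\lambda\to+\infty$, for a suitable square root,
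$$\int e^{-\lambda\Psi}f\,dy\sim(2\pi/\lambda)^N(\det H)^{-1/2}\langle f\rangle_\Psi .\tag{4}$$

**Lemma 1.**

(a) *If $\theta$ is a formal change of variables fixing $0$, then*
$$\langle f\rangle_\Psi=\big\langle (f\circ\theta)\,\det\theta'/\det\theta'(0)\big\rangle_{\Psi\circ\theta}.$$

(b) $\langle\partial_if-\lambda f\,\partial_i\Psi\rangle_\Psi=0$.

(c) *If $f$ and $\Psi$ depend smoothly on a parameter $\varepsilon$, then*
$$\partial_\varepsilon\big((\det H)^{-1/2}\langle f\rangle_\Psi\big)=(\det H)^{-1/2}\langle\partial_\varepsilon f-\lambda f\,\partial_\varepsilon\Psi\rangle_\Psi .$$

*Proof.* For real data with $H>0$, these follow from (4) by substitution, integration by parts and differentiation under the integral. After the square root in (c) is cancelled, each assertion is, at each power of $\lambda$, a rational identity in finitely many Taylor coefficients and their $\varepsilon$-derivatives. Its denominators are powers of $\det H$ and $\det\theta'(0)$. It holds on a nonempty open set of real values, hence for all complex values. ∎

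The next lemma lets us multiply the phase by a unit.

**Lemma 2.** *If $u(0)=1$, then $[\lambda^{-k}]\langle f\rangle_\Psi=[\lambda^{-k}]\langle u^{N+k}f\rangle_{u\Psi}$.*

*Proof.* Multiplying $\Psi$ by a constant has the same effect as multiplying $\lambda$ by it. So Lemma 1(c) gives $\lambda\partial_\lambda\langle f\rangle_\Psi=\langle(N-\lambda\Psi)f\rangle_\Psi$.

Put $v=\log u$, $\Psi_\varepsilon=e^{\varepsilon v}\Psi$ and $f_\varepsilon=e^{\varepsilon(N+k)v}f$. The Hessian of $\Psi_\varepsilon$ at $0$ does not depend on $\varepsilon$, so
$$\partial_\varepsilon\langle f_\varepsilon\rangle_{\Psi_\varepsilon}=\langle(N+k-\lambda\Psi_\varepsilon)vf_\varepsilon\rangle_{\Psi_\varepsilon}=(k+\lambda\partial_\lambda)\langle vf_\varepsilon\rangle_{\Psi_\varepsilon}.$$
The right side has no $\lambda^{-k}$ term. ∎

## 3. The polynomials $a_j$

Let $\rho$ be a smooth real function on an open set in $\mathbb C^N$. Put $g_{i\bar j}=\rho_{i\bar j}$ and assume $G=\det g\ne0$. Write $T_xf(y,\bar y)$ for the Taylor series of $f$ at $x$, with $y,\bar y$ regarded as $2N$ independent variables.

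Calabi's diastasis at $x$ is
$$D_x=T_x\rho(y,\bar y)-T_x\rho(y,0)-T_x\rho(0,\bar y)+\rho(x)=g_{i\bar j}(x)y^i\bar y^j+\cdots .$$
For this phase $\det H=\pm G(x)^2$, and the operator in (3) is $\exp(\lambda^{-1}g^{i\bar j}(x)\partial_{y^i}\partial_{\bar y^j})$. Since $G\neq0$, the series
$$\zeta_k(y)=T_x\rho_{\bar k}(y,0)-\rho_{\bar k}(x),\qquad k=1,\dots,N,$$
generate the maximal ideal of $\mathbb C[[y]]$.

Define smooth functions $b_m$ and $a_m$ by
$$b_0=G,\qquad b_m(x)=-\sum_{j<m}[\lambda^{j-m}]\big\langle T_xb_j(0,\bar y)\big\rangle_{D_x},\qquad a_m=b_m/G.\tag{5}$$
Equivalently, $b=\sum b_j\lambda^{-j}$ is the unique series with $\langle T_xb(0,\bar y)\rangle_{D_x}=G(x)$ for all $x$.

**Lemma 3.** *For all $x$ and all $u\in\mathbb C[[y]]$,*
$$\langle T_xb(0,\bar y)\,u(y)\rangle_{D_x}=G(x)\,u(0).$$

*Proof.* Let $E_x(u)=G(x)^{-1}\langle T_xb(0,\bar y)u\rangle_{D_x}-u(0)$. Then $E_x(1)=0$.

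Fix $u$. The operator $\partial_{\bar x^k}-\partial_{\bar y^k}$ annihilates $T_xb(0,\bar y)u(y)$ and sends $D_x$ to $-\zeta_k$. Lemma 1(b) and (c) therefore give
$$\partial_{\bar x^k}E_x(u)=\lambda\,E_x(\zeta_ku).$$
Suppose $E_x(u)=O(\lambda^{-m})$ for all $x$ and $u$, as is true for $m=0$. Then $E_x(\zeta_ku)=O(\lambda^{-m-1})$ for all $x,u,k$. Every series is a constant plus a sum of multiples of the $\zeta_k$, so $E_x(u)=O(\lambda^{-m-1})$ for all $x$ and $u$. By induction, $E=0$. ∎

**Lemma 4.** *The function $a_j$ is given by a universal Weyl polynomial of weight $j$. So is $\Delta^{j-1}S$ for $j\ge1$.*

*Proof.* *Both functions are independent of the coordinates.* This is clear for $\Delta^{j-1}S$. Let $\theta$ be a local biholomorphism with $\theta(x')=x$ and Jacobian determinant $\delta$. The potential $\rho\circ\theta$ has determinant $G'=|\delta|^2G\circ\theta$, and its diastasis $D'$ at $x'$ is the pullback of $D_x$. Put $b'=|\delta|^2b\circ\theta$. Apply Lemma 3 with $u\circ\theta=\delta(x')/\delta$, and change variables by Lemma 1(a). The result is
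$$G(x)=|\delta(x')|^{-2}\langle T_{x'}b'(0,\bar y)\rangle_{D'} .$$
So $b'$ is the series (5) for $\rho\circ\theta$, and $b'/G'=(b/G)\circ\theta$.

*Both are contractions.* Consider linear combinations of contractions, by $g^{-1}$, of products of the arrays $\partial^p\bar\partial^q\rho$ with $p,q\ge1$ and $p+q\ge3$, allowing free indices. This class is closed under differentiation, because $\partial g^{-1}=-g^{-1}(\partial g)g^{-1}$. It contains $\bar\partial G/G=\operatorname{tr}(g^{-1}\bar\partial g)$. By (3), (5) and induction, $a_j$ is a universal expression in this class with no free indices. So is $\Delta^{j-1}S$.

*Passage to curvature.* Evaluate these expressions at $x$ in Bochner coordinates, that is, use Taylor polynomials of high degree of the $\zeta_k$ as coordinates. Then the arrays with $p=1$ or $q=1$ vanish at $x$, up to any prescribed order. The formulas for $R$ and for the Christoffel symbols $g^{-1}\partial g$ show that
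$$R^{(p,q)}=-\partial^p\bar\partial^q\rho+(\text{contractions of arrays of order less than }p+q).$$
By induction on $p+q$, each remaining array is, at $x$, a universal combination of contractions of the tensors $R^{(p',q')}$. Thus both functions are combinations of complete contractions of these tensors.

*Weight.* Replacing $\rho$ by $c\rho$ replaces $\lambda$ by $c\lambda$ in the bracket, and so multiplies $a_j$ by $c^{-j}$. It has the same effect on $\Delta^{j-1}S$. Hence the terms of weight other than $j$ sum to zero and can be dropped. ∎

For example, in Bochner coordinates $\langle1\rangle_{D_x}=1+S/(2\lambda)+\cdots$, so $a_1=-S/2$.

## 4. Proof of Theorem A

### 4.1. Preparations

Let $f(z)$ be holomorphic and put $\hat r=|e^f|^2r$. The map $(z^0,z)\mapsto(e^fz^0,z)$ pulls $r_\#$ back to $\hat r_\#$. Taking $f$ constant shows that a Weyl polynomial $W$ of weight $k$ has the value $|z^0|^{-2k}W[r]$ for the ambient metric. For general $f$ we then get
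$$W[\hat r]=|e^f|^{-2k}W[r],\qquad J(\hat r)=|e^f|^{2n+2}J(r).$$
Passing from $r$ to $\hat r$ leaves $\psi$ unchanged and multiplies $\varphi$ by $|e^f|^{2n+2}$ modulo $O(r^{n+1})$. So Theorem A for $r$ is equivalent to Theorem A for $\hat r$.

It suffices to work near one boundary point $p_0$. For $f=-C\sum r_i(p_0)(z^i-p_0^i)$ we have $\hat r_{i\bar j}=r_{i\bar j}-2Cr_ir_{\bar j}$ at $p_0$, which is negative definite for large $C$. We may therefore assume that (2) and (I) hold on a ball $U$ about $p_0$.

For $l\in\mathbb Z$ and $\operatorname{Re}\eta>0$, put $\Phi_l(\eta)=\int_1^\infty e^{-t\eta}t^l\,dt$. Then
$$\eta\,\Phi_l=l\,\Phi_{l-1}+e^{-\eta},\tag{6}$$
and for $k\ge0$, modulo entire functions,
$$\Phi_k\equiv k!\,\eta^{-k-1},\qquad \Phi_{-k-1}\equiv\frac{(-1)^{k+1}}{k!}\,\eta^k\log\eta .\tag{7}$$
By (I), for $z,w\in U\cap\Omega$ we can write $K$ as a finite sum
$$K(z,w)=\sum_{j\ge0}A_j(z,w)\,\Phi_{n-j}(r(z,w))+Q(z,w).\tag{8}$$
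Here $A_j$ and $Q$ are smooth up to the boundary, the $A_j$ are almost sesquianalytic, and $A_0=\pi^{-n}J(r)$ on the boundary diagonal. For instance, take $A_0=\varphi/n!$, $A_{n+1}=-\psi$ and the other $A_j$ zero. Extend the $A_j$ smoothly across the boundary.

Let $B_j(z,w)$ be an almost sesquianalytic extension of
$$B_j(z)=(-1)^j\pi^{-n}J(r)\,a_j[r].$$
We shall show that, for every $m$, the representation (8) can be chosen with $A_j=B_j$ on the diagonal for all $j<m$. By (7), this proves Theorem A.

### 4.2. The phase and the diastasis

Fix $p\in U\cap\partial\Omega$ and put $h(w)=r(w,p)$, so that $\bar h(w)=r(p,w)$. Consider
$$\Psi=h(w)+t\,\bar h(w)-s\,r(w)$$
as a series in the $2n+2$ variables $(w,\bar w,t,s)$ about $w=p$, $t=s=1$.

Apply §3 to $\rho=-r_\#$, with $N=n+1$ and $x=(1,p)$. Write $x+y=(\sigma,w)$ and $\bar x+\bar y=(\tau,\bar w)$. Since $r(p)=0$, the diastasis is
$$D=\sigma h+\tau\bar h-\sigma\tau\,r .$$
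Therefore
$$\sigma\Psi=D\qquad\text{under the substitution}\qquad t=\tau/\sigma,\quad s=\tau.\tag{9}$$
In particular, $\Psi$ has a nondegenerate critical point at $w=p$, $t=s=1$, with value zero.

**Lemma 5.** *For any representation* (8), *the series*
$$\sum_j\lambda^{-j}\big\langle A_j(p,w)\,t^{n-j}s^{-1}\big\rangle_\Psi\tag{10}$$
*is independent of $\lambda$.*

*Proof.* Let $\chi\in C_c^\infty(U)$ equal $1$ near $p$ and have sufficiently small support. Put $f_\lambda=\chi e^{-\lambda h}$. We compute $Pf_\lambda(p)$ in two ways.

*Step 1: $f_\lambda$ is almost holomorphic.* By (2), $2\operatorname{Re}h\ge c|w-p|^2$ on $U\cap\overline\Omega$. Also, $\bar\partial h$ and $\bar\partial\chi$ vanish to infinite order at $p$. So $\bar\partial f_\lambda=O(\lambda^{-\infty})$ in every $C^k(\overline\Omega)$. By (II) and Sobolev embedding,
$$Pf_\lambda(p)=1+O(\lambda^{-\infty}).$$

*Step 2: insert the kernel.* Choose a real vector field $X$ tangent to $\partial\Omega$ with $\partial r(X)\ne0$ at $p$. Then $Xh$ and $X_wr(z,w)$ do not vanish for $z,w$ near $p$. Integration by parts along $X$ produces no boundary terms, and it gives
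$$\int_\Omega Q(p,w)f_\lambda\,dV=O(\lambda^{-\infty}),\qquad \int_\Omega e^{-t\,r(z,w)}A_j(z,w)f_\lambda\,dV=O(t^{-\infty}).$$
The second estimate holds for fixed $\lambda$, uniformly for $z\in\overline\Omega$ near $p$. We may thus insert (8) into $Pf_\lambda(z)=\int_\Omega K(z,w)f_\lambda(w)\,dV(w)$ and let $z\to p$. After replacing $t$ by $\lambda t$, we get
$$1=\sum_j\lambda^{n+1-j}\int_{1/\lambda}^\infty t^{n-j}\int_\Omega e^{-\lambda(h+t\bar h)}\chi A_j(p,w)\,dV\,dt+O(\lambda^{-\infty}).$$

*Step 3: remove the boundary.* Put $s=\frac{1+t}2+i\xi$. For $w\in U\setminus\partial\Omega$, Laplace inversion gives
$$\mathbf 1_\Omega(w)=\lim_{M\to\infty}\frac1{2\pi}\int_{-M}^Me^{\lambda s\,r(w)}\frac{d\xi}{s}.$$
For fixed $t$ and $\lambda$ the convergence is bounded on $\operatorname{supp}\chi$. Hence
$$1=\sum_j\frac{\lambda^{n+1-j}}{2\pi}\int_{1/\lambda}^\infty\!\int_{\mathbb R}\Big(\int_{\mathbb C^n}e^{-\lambda\Psi}\chi A_j(p,w)\,dV\Big)\frac{t^{n-j}}s\,d\xi\,dt+O(\lambda^{-\infty}).\tag{11}$$
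By (2) and our choice of $\operatorname{Re}s$, on all of $U$ we have
$$\operatorname{Re}\Psi=\tfrac{1+t}2\,(2\operatorname{Re}h-r)\ge0 .$$

*Step 4: stationary phase.* The critical point $(w,t,\xi)=(p,1,0)$ is nondegenerate, hence isolated. Split (11) by a cutoff in $(t,\xi)$ that has small support and equals $1$ near $(1,0)$. At $w=p$,
$$d_w\Psi=(1-s)\,\partial r+(t-s)\,\bar\partial r,\qquad |1-s|^2=\tfrac14(1-t)^2+\xi^2 .$$
So, if $\operatorname{supp}\chi$ is small enough, then $|d_w\Psi|\ge c'(1+t+|\xi|)$ on $\operatorname{supp}\chi$ wherever the cutoff differs from $1$. All $w$-derivatives of $\Psi$ are $O(1+t+|\xi|)$. Integration by parts in $w$ shows that in this region the inner integral is $O\big((\lambda(1+t+|\xi|))^{-\infty}\big)$. Negative powers of $t$ cost only a fixed power of $\lambda$, so this part of (11) is $O(\lambda^{-\infty})$.

Apply (4), with $N=n+1$, to the remaining part. By Lemma 1(a), the bracket may be computed in the variables $(w,\bar w,t,s)$. We find that $1$ equals the series (10) times a constant independent of $\lambda$. ∎

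### 4.3. Comparing the recursions

Let $m\ge1$. By Lemma 5, the coefficient of $\lambda^{-m}$ in (10) vanishes. In its $j$-th term, make the substitution (9), whose Jacobian divided by its value at the base point is $\tau/\sigma^2$. Then apply Lemma 2 with $u=\sigma$ and $k=m-j$. The phase becomes $D$, and the factor $t^{n-j}s^{-1}$ becomes
$$\Big(\frac\tau\sigma\Big)^{n-j}\cdot\frac1\tau\cdot\frac\tau{\sigma^2}\cdot\sigma^{\,n+1+m-j}=\sigma^{m-1}\tau^{n-j}.$$
The term $j=m$ is $A_m(p,p)$. Hence
$$A_m(p,p)=-\sum_{j<m}[\lambda^{j-m}]\big\langle\sigma^{m-1}\tau^{n-j}A_j(p,w)\big\rangle_D .\tag{12}$$

The $B_j$ satisfy the same recursion. Indeed, for $\rho=-r_\#$ we have $G=-|z^0|^{2n}J(r)$ by (1), and $a_j=(-1)^j|z^0|^{-2j}a_j[r]$. Thus
$$T_xb_j(0,\bar y)=-\pi^n\,\tau^{n-j}B_j(p,w).$$
The coefficient of $\lambda^{-m}$ in Lemma 3, with $u=\sigma^{m-1}$, is exactly (12) with $B$ in place of $A$.

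Now let $m\ge0$, and suppose that $A_j=B_j$ on the diagonal of $U\cap\overline\Omega$ for all $j<m$. Then $A_j(p,w)$ and $B_j(p,w)$ have the same Taylor series at $w=p$ for $j<m$. It follows that $A_m(p,p)=B_m(p,p)$ for every $p\in U\cap\partial\Omega$, by (12) if $m\ge1$ and by (I) if $m=0$.

So $A_m-B_m=rF$ on the diagonal, with $F$ smooth. Extend $F$ almost sesquianalytically. By (6), the representation (8) remains valid after the replacements
$$A_m\to A_m-rF,\qquad A_{m+1}\to A_{m+1}+(n-m)F,\qquad Q\to Q+Fe^{-r},$$
where $r=r(z,w)$. Now $A_m=B_m$ on the diagonal too. This completes the induction and proves Theorem A. ∎

## 5. Proof of Theorem B

It remains to expand the factor $J(r)$ in Weyl functionals. We use the standard commutation relation between $\Delta$ and $r_\#$ (compare [GJMS]).

Say that a function has weight $k$ if it has the form $|z^0|^{-2k}f_1(z)$. The ambient Laplacian raises weight by one. We have $\Delta r_\#=n+1$. Since $z^0g_{0\bar j}=\partial_{\bar j}r_\#$, we also have $g^{i\bar j}(\partial_{\bar j}r_\#)\partial_i=z^0\partial_0$. So, for $f$ of weight $k$,
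$$\Delta(r_\#f)=r_\#\Delta f+(n+1-2k)f,$$
and by iteration
$$\Delta^m(r_\#f)=r_\#\Delta^mf+m(n+2-2k-m)\,\Delta^{m-1}f .$$
Removing one factor $r_\#$ at a time gives, for $f$ of weight $k\le m$,
$$\Delta^m(r_\#^kf)=\gamma_{m,k}\,\Delta^{m-k}f+O(r),\qquad \gamma_{m,k}=\prod_{l=0}^{k-1}(m-l)(n-m-l).$$
For $m>n$ we have $\gamma_{m,m}\ne0$. We can therefore define rational numbers $c_{n+1},c_{n+2},\dots$ by
$$\sum_{k=n+1}^m\gamma_{m,k}\,c_k=1\qquad(m>n).$$

**Lemma 6.** *If $r$ is a Fefferman defining function, then*
$$\log J(r)\sim-\sum_{k>n}c_k\,(\Delta^{k-1}S)[r]\;r^k .$$

*Proof.* Let $L=\log J(r)$, a function of weight $0$. By (1), $\Delta L=-S$. We claim that for every $m>n$,
$$L-\sum_{k=n+1}^{m-1}c_k\,r_\#^k\,\Delta^kL=r_\#^mf_m$$
with $f_m$ smooth of weight $m$. For $m=n+1$ this is the hypothesis on $r$.

Assume the claim for $m$ and apply $\Delta^m$. By the definition of $c_m$, we get
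$$\gamma_{m,m}\,c_m\,\Delta^mL=\gamma_{m,m}\,f_m+O(r).$$
So $f_m=c_m\Delta^mL+O(r)$, which is the claim for $m+1$. Now set $z^0=1$. ∎

By Lemma 4, the identity of formal series in $\varepsilon$
$$\sum_{k\ge0}V_k\,\varepsilon^k=\exp\Big(-\sum_{k>n}c_k\,\varepsilon^k\,\Delta^{k-1}S\Big)$$
defines Weyl polynomials $V_k$ of weight $k$, with $V_0=1$ and $V_1=\dots=V_n=0$. Lemma 6 gives $J(r)\sim\sum V_k[r]\,r^k$. Substituting this into Theorem A proves Theorem B, with
$$W_k=\frac{(-1)^k(n-k)!}{\pi^n}\,a_k\quad(0\le k\le n),\qquad 
W_{n+1+k}=\frac{(-1)^n}{\pi^n}\sum_{l=0}^k\frac{a_{n+1+l}\,V_{k-l}}{l!}\quad(k\ge0).\tag{13}$$
∎

## References

[BEG] T. N. Bailey, M. G. Eastwood, C. R. Graham, Invariant theory for conformal and CR geometry, *Ann. of Math.* 139 (1994), 491–552.

[BBS] R. Berman, B. Berndtsson, J. Sjöstrand, A direct approach to Bergman kernel asymptotics for positive line bundles, *Ark. Mat.* 46 (2008), 197–217.

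[BS] L. Boutet de Monvel, J. Sjöstrand, Sur la singularité des noyaux de Bergman et de Szegő, *Astérisque* 34–35 (1976), 123–164.

[Ca] D. Catlin, The Bergman kernel and a theorem of Tian, in *Analysis and Geometry in Several Complex Variables*, Birkhäuser, 1999, 1–23.

[Ch] L. Charles, Berezin–Toeplitz operators, a semi-classical approach, *Comm. Math. Phys.* 239 (2003), 1–28.

[EXX] P. Ebenfelt, M. Xiao, Hang Xu, Szegő kernels and logarithmic flatness of Kähler metrics, arXiv:2611.27099.

[E1] M. Engliš, The asymptotics of a Laplace integral on a Kähler manifold, *J. Reine Angew. Math.* 528 (2000), 1–39.

[E2] M. Engliš, Toeplitz operators and weighted Bergman kernels, *J. Funct. Anal.* 255 (2008), 1419–1457; arXiv:math/0609800.

[F1] C. Fefferman, The Bergman kernel and biholomorphic mappings of pseudoconvex domains, *Invent. Math.* 26 (1974), 1–65.

[F2] C. Fefferman, Monge–Ampère equations, the Bergman kernel, and geometry of pseudoconvex domains, *Ann. of Math.* 103 (1976), 395–416.

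[F3] C. Fefferman, Parabolic invariant theory in complex analysis, *Adv. Math.* 31 (1979), 131–262.

[FK] G. B. Folland, J. J. Kohn, *The Neumann Problem for the Cauchy–Riemann Complex*, Princeton University Press, 1972.

[G] C. R. Graham, Scalar boundary invariants and the Bergman kernel, in *Complex Analysis II*, Lecture Notes in Math. 1276, Springer, 1987, 108–135.

[GJMS] C. R. Graham, R. Jenne, L. J. Mason, G. A. J. Sparling, Conformally invariant powers of the Laplacian, I, *J. London Math. Soc.* 46 (1992), 557–565.

[H] K. Hirachi, Construction of boundary invariants and the logarithmic singularity of the Bergman kernel, *Ann. of Math.* 151 (2000), 151–191.

[HKN] K. Hirachi, G. Komatsu, N. Nakazawa, CR invariants of weight five in the Bergman kernel, *Adv. Math.* 143 (1999), 185–250.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[KS] A. Karabegov, M. Schlichenmaier, Identification of Berezin–Toeplitz deformation quantization, *J. Reine Angew. Math.* 540 (2001), 49–76.

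[Ka] M. Kashiwara, Analyse micro-locale du noyau de Bergman, *Séminaire Goulaouic–Schwartz* 1976–77.

[X] Hao Xu, An explicit formula for the Berezin star product, arXiv:1103.4175.

[Z] S. Zelditch, Szegő kernels and a theorem of Tian, *Internat. Math. Res. Notices* 1998, no. 6, 317–331.
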